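\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Tarski}{\ensuremath{\mathsf{Tarski}}\xspace}
\newcommand{\UEOPL}{\ensuremath{\mathsf{UEOPL}}\xspace}
\newcommand{\OPDC}{\ensuremath{\mathsf{OPDC}}\xspace}
\newcommand{\poly}{\textup{poly}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\step}{Step}

\title{A Short Reduction From Unique End of Potential Line\\ to Tarski Fixed Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

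\maketitle

\begin{abstract}
Batziou, Fearnley, Hollender and Savani recently derived conditional time lower
bounds for finding a Tarski fixed point from a subexponential-time reduction
that starts at the Unique End of Potential Line (\UEOPL) problem. We give a
short, self-contained proof of their reduction theorem. It covers the whole
range of their parameter, allows \UEOPL instances with violations, always
produces a monotone function, and uses a slightly narrower grid. There is no
intermediate search problem. The function is built by alternating two explicit
formulas, and a fixed point is decoded by listing the vertices that appear in it
and testing each vertex and each pair.
\end{abstract}

\section{Introduction}

By Tarski's theorem~\cite{Tarski55}, an order-preserving map from a finite
integer grid to itself has a fixed point. The \Tarski problem asks us to find
one when the map is described by a Boolean circuit. Parity games, simple
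stochastic games and the computation of pure equilibria in supermodular games
all reduce to this problem~\cite{EPRY20}.

Batziou, Fearnley, Hollender and Savani~\cite{BFHS26} gave evidence that
\Tarski has no polynomial-time algorithm. Their main theorem is a family of
reductions from the unique end of potential line problem (\UEOPL), with a
parameter that trades the dimension of the grid against its width. From it they
deduce superpolynomial lower bounds under several cryptographic assumptions, and
under a weak exponential-time hypothesis for \UEOPL.

Their proof has three stages. The line is normalized using a lemma
from~\cite{FGMS20}. It is then cut recursively into sub-lines, which are encoded
in an instance of one-permutation discrete contraction (\OPDC). Finally, that
instance is encoded in a monotone function. Violations have to be carried back
through every stage and every level of the recursion, and the supporting lemmas
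take up ten appendices.

\paragraph{\bf Our contribution.}

We prove the same theorem directly. The complete argument is in
Section~\ref{sec:reduction}, and it uses no earlier result about \UEOPL or
\Tarski. We keep two ideas from the existing proof: a search over sequences of
checkpoints, and a recursion on translated and mirrored copies of a monotone
function. The savings come from three changes.

\begin{itemize}
\item \emph{The line is never modified.} We only ask whether the edge leaving a
vertex spans a given potential value. This removes the normalization, the
sub-line instances, and the rounding of checkpoint positions.

\item \emph{The recursion returns a vertex.} Each monotone function comes with a
monotone integer output, whose value at a fixed point is a later vertex of the
line. Comparing this output with a guess is automatically monotone. This removes
\OPDC, and the step that hides its directions on an antichain.

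\item \emph{Violations are handled once.} We list the vertices that appear in a
fixed point, and show that the list contains a solution. This removes the
recursive decoding maps, their injectivity invariant, and the case analysis over
types of violation.
\end{itemize}

\subsection{Related Work}

\paragraph{Query complexity.}
Etessami et al.~\cite{EPRY20} proved the tight lower bound for two-dimensional
grids. Chen et al.~\cite{CGLRY26} and, independently, Liu and Wang~\cite{LW26}
showed that the exponent of the query complexity grows with the dimension. Li et
al.~\cite{LMYZ26} obtained quantum bounds of this kind, and
Z\'olomy~\cite{Zol26} improved the deterministic bound.

Our monotone functions are assembled from ingredients in these works. Mirroring
a function, and translating a family of functions into ordered boxes, appear in
both \cite{CGLRY26} and~\cite{LW26}. Two index coordinates that update each
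other appear in~\cite{CGLRY26}. Liu and Wang keep the odd and even indices in
separate blocks of coordinates, and look for a change of sign between adjacent
indices. Lemma~\ref{lem:search} combines the last two devices, and it is also
close to the two-dimensional base case in~\cite{Zol26}. Attaching a monotone
sign to a monotone function goes back to the $\Tarski^*$ problem of Chen and
Li~\cite{CL22}, and Z\'olomy reads an integer label from a fixed point with a
monotone function.

\paragraph{Tarski and Total Search Problems.}
Fearnley et al.~\cite{FGMS20} introduced \UEOPL, and reduced it to \OPDC by
repeatedly guessing the midpoint of the line. The idea of guessing several
checkpoints at once, ordering the guesses lexicographically, and recursing at
the first wrong checkpoint is due to~\cite{BFHS26}. Our live vertices are an
implicit form of the subdivision of edges in~\cite{FGMS20}. They play the role
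of the verifier in the Sink of Verifiable Line problem~\cite{BPR15}.

\section{Preliminaries}

We write $[a,b]$ for the set of integers from $a$ to $b$, and $\one$ for an
all-ones vector. Logarithms have base two. Vectors are compared coordinate-wise,
and a function $f$ is \emph{monotone} if $x \le y$ implies $f(x) \le f(y)$.

\paragraph{\bf Unique end of potential line.}

We call every string in $\{0,1\}^m$ a \emph{vertex}, and identify it with an
integer in $[0,2^m-1]$. The following problem is from~\cite{FGMS20}.

\begin{definition}[\UEOPL]
The input consists of circuits $S,P : \{0,1\}^m \to \{0,1\}^m$ and
$V : \{0,1\}^m \to [0,2^n-1]$ with $P(0^m) = 0^m \ne S(0^m)$ and $V(0^m) = 0$.
A \emph{solution} is any of the following.
\begin{description}[itemsep=0pt,font=\normalfont]
\item[(U1)] A vertex $u$ with $P(S(u)) \ne u$.
\item[(UV1)] A vertex $u$ with $S(u) \ne u$, $P(S(u)) = u$, and
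$V(S(u)) \le V(u)$.
\item[(UV2)] A vertex $u \ne 0^m$ with $S(P(u)) \ne u$.
\item[(UV3)] Distinct vertices $u,v$ with $S(u) \ne u$ and $S(v) \ne v$, such
that $V(u) = V(v)$ or $V(u) < V(v) < V(S(u))$.
\end{description}
Solutions of type (U1) are \emph{proper}, and the others are \emph{violations}.
\end{definition}

\paragraph{\bf Tarski.}

The grid $G = [0,k_1] \times \dots \times [0,k_d]$ has $d$ dimensions, whose
\emph{widths} are $k_1,\dots,k_d$.

\begin{definition}[\Tarski]
The input consists of a grid $G$ and a circuit for a function $f : G \to G$. A
solution is a point $x$ with $f(x) = x$, or a pair $x \le y$ with
$f(x) \not\le f(y)$. The instance is \emph{violation-free} if $f$ is monotone.
\end{definition}

\section{Technical Overview}

We prove the following theorem.

\begin{theorem}
\label{thm:main}
Let $\mathcal{I}$ be a \UEOPL instance of size $N$, with $m$-bit vertices and
$n$-bit potentials, where $n \ge 2$. Let $r$ be an integer with
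$1 \le r \le 2^{n-2}$. In time
\[
T = \poly(N,r) \cdot 2^{O(n/\log(r+1))}
\]
one can construct a violation-free \Tarski instance with $2^{O(n/\log(r+1))}$
dimensions, each of width
\[
2^{O(rnm/\log(r+1))}.
\]
From any fixed point of this instance, a proper solution or a violation of
$\mathcal{I}$ can be computed in time~$T$.
\end{theorem}

This is the main theorem of~\cite{BFHS26}, except that the width bound there has
$n+m$ in place of $m$. The lower bounds in that paper use only the statement of
the theorem, with $r = 2^{\lfloor\sqrt n\rfloor}$, so they follow from this
version as well.

\subsection{Techniques}

For intuition, suppose that the instance is a single line $v_0,v_1,v_2,\dots$
on which $v_t$ has potential $t$, and put $q = r+1$. Suppose that we have a
monotone function whose fixed point lets us jump $\delta$ steps ahead from a
known vertex. We want one that jumps $q\delta$ steps.

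\paragraph{\bf Searching for the checkpoints.}

Starting from $v_t$, let $c^*$ be the number whose digits in base $2^m$ are the
checkpoints $v_{t+\delta},v_{t+2\delta},\dots,v_{t+q\delta}$. A single short
jump decides whether a guess $c$ is at most $c^*$: we use the potential to find
the first wrong digit of $c$, and jump from the preceding checkpoint to learn
the correct digit.

Now send $c$ to $c+1$ if $c \le c^*$, and to $c-1$ otherwise. The only cycle of
this map is $\{c^*,c^*+1\}$. Moreover, \emph{any} map that moves each integer by
$\pm1$ is monotone on the even integers, and also on the odd integers. So we can
keep one even guess and one odd guess, and let each overwrite the other. This
gives a monotone function whose fixed point is the cycle.

\paragraph{\bf Reading the last checkpoint.}

The vertex we want is $c^* \bmod 2^m$, which is not a monotone function of
$c^*$. It is, however, the difference of two monotone functions, namely $c^*$
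and $2^m\lfloor c^*/2^m\rfloor$. We take the first term from the search and the
second from a mirror image of the search, where the order is reversed.

Each level of the recursion therefore multiplies the length of the jump by $q$,
and the dimension by about four. After $\lceil n/\log q\rceil$ levels we have
jumped past the largest potential value, so we must have met a solution.

\section{Reducing \UEOPL to \Tarski}
\label{sec:reduction}

Fix an arbitrary \UEOPL instance $\mathcal{I} = (S,P,V)$.

\paragraph{\bf Live vertices.}

For an integer $t \ge 0$, we say that a vertex $u$ is \emph{live at time $t$} if
\[
V(u) \le t < V(S(u)).
\]
No vertex is live at a time $t \ge 2^n$. We define $\step_t(u) = u$ if $u$ is
live at time $t+1$, and $\step_t(u) = S(u)$ otherwise. A set $U$ of vertices is
\emph{clean} if no vertex of $U$, and no pair of vertices of $U$, is a solution
of $\mathcal{I}$.

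\begin{lemma}
\label{lem:live}
Let $U$ be a clean set.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item At each time, at most one vertex of $U$ is live.
\item If $0^m \in U$, then $0^m$ is live at time $0$.
\item If $u \in U$ is live at time $t$, and $v = \step_t(u)$ lies in $U$, then
$v$ is live at time $t+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $u \ne v$ are both live at time $t$, with $V(u) \le V(v)$. Neither
is fixed by $S$, and $V(u) \le V(v) \le t < V(S(u))$. So they form a (UV3)
violation, which proves (a).

Every $v \in U$ with $S(v) \ne v$ is live at time $V(v)$, since otherwise it
would be a solution of type (U1) or (UV1). This proves (b). Part (c) is
immediate if $u$ is live at time $t+1$. If it is not, then $v = S(u)$ and
$V(v) = t+1 > V(u)$. Neither $u$ nor $v$ has type (U1), so
$P(S(v)) = v \ne u = P(v)$. Hence $S(v) \ne v$, and $v$ is live at time
$V(v) = t+1$.
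\end{proof}

\subsection{Two operations on monotone functions}

A \emph{gadget} of dimension $d \ge 0$ and radius $w \ge 1$ is a pair $(F,h)$ of
monotone functions
\[
F : \ints^d \to [-w,w]^d, \qquad h : \ints^d \to \ints.
\]
A fixed point of the gadget is a point $z$ with $F(z) = z$, and its
\emph{output} is $h(z)$.

\paragraph{\bf The search gadget.}

Let $K$ be a positive even integer. For each $c \in [-1,K]$, let $(F_c,p_c)$ be
a gadget of dimension $d$ and radius $w$, where $p_c$ takes values in
$\{-1,1\}$. Assume that $p_{-1} \equiv 1$ and $p_K \equiv -1$. Given a point
$(x,y,X,Y) \in \ints \times \ints \times \ints^d \times \ints^d$, we round $x$
to an even index $a$ and $y$ to an odd index $b$, and translate the two blocks:
\begin{align*}
a &= \min\bigl(K,\, \max(0,\, 2\lfloor x/2\rfloor)\bigr),
& z_a &= X - aw\one, \\
b &= \min\bigl(K-1,\, \max(-1,\, 2\lfloor y/2\rfloor+1)\bigr),
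& z_b &= Y - bw\one.
\end{align*}
The \emph{search gadget} of the family has $h(x,y,X,Y) = \min(a,b)$ and
\begin{equation}
\label{eq:search}
F(x,y,X,Y) = \bigl(\, b + p_b(z_b),\;\; a + p_a(z_a),\;\;
aw\one + F_a(z_a),\;\; bw\one + F_b(z_b) \,\bigr).
\end{equation}

\begin{lemma}
\label{lem:search}
This is a gadget of dimension $2d+2$ and radius $(K+1)w$. At a fixed point with
output $c$, we have $\{a,b\} = \{c,c+1\}$, the points $z_c$ and $z_{c+1}$ are
fixed by $F_c$ and $F_{c+1}$ respectively, and
\[
p_c(z_c) = 1, \qquad p_{c+1}(z_{c+1}) = -1.
\]
\end{lemma}
\begin{proof}
The radius bound holds because $|a|,|b| \le K$. The indices $a$ and $b$ are
monotone in the input, and hence so is $h$. Now increase the input. If $a$ is
unchanged, then $z_a$ does not decrease, and so neither do the second and third
blocks of~\eqref{eq:search}. Otherwise $a$ grows by at least $2$. The two blocks
again do not decrease, because $|p_a| \le 1$ and each coordinate of $F_a$ lies
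in $[-w,w]$, whatever the index. The same argument with $b$ covers the other two
blocks.

At a fixed point, the last two blocks give $F_a(z_a) = z_a$ and
$F_b(z_b) = z_b$. Since $p_{-1} \equiv 1$, the number $x = b + p_b(z_b)$ is an
even element of $[0,K]$, and so $a = x$. Since $p_K \equiv -1$, the number
$y = a + p_a(z_a)$ is an odd element of $[-1,K-1]$, and so $b = y$. Thus
$a - b = p_b(z_b)$ and $b - a = p_a(z_a)$. So the indices are adjacent, the
smaller has sign $1$, and the larger has sign $-1$.
\end{proof}

\paragraph{\bf The last-digit gadget.}

Given a gadget $(F,h)$ and a base $B \ge 2$, its \emph{last-digit gadget} is
\begin{equation}
\label{eq:digit}
F'(z,z') = \bigl(F(z),\, -F(-z')\bigr), \qquad
h'(z,z') = h(z) - B\bigl\lfloor h(-z')/B \bigr\rfloor.
\end{equation}

\begin{lemma}
\label{lem:digit}
This is a gadget with twice the dimension and the same radius. If $(z,z')$ is a
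fixed point of it, then $z$ and $-z'$ are fixed points of $F$. If both of these
have output $c$, then $h'(z,z') = c \bmod B$.
\end{lemma}
\begin{proof}
Each term involving $z'$ reverses the order twice, so $F'$ and $h'$ are
monotone. The other statements can be read off from~\eqref{eq:digit}.
\end{proof}

\subsection{The inductive construction}

Put $q = r+1$, $B = 2^m$, and $K = B^q$. For every level $\ell \ge 0$, time
$t \ge 0$, and vertex $u$, we define a gadget $\Gamma_\ell(t,u)$, whose purpose
is to advance $u$ from time $t$ to time $t+q^\ell$. Its dimension and radius are
\[
d_\ell = (4^{\ell+1}-4)/3, \qquad w_\ell = (K+1)^\ell.
\]
For each point $z \in \ints^{d_\ell}$ we also define a set of vertices, called
the \emph{trace} of the gadget at $z$.

\paragraph{\bf The base case.}

The gadget $\Gamma_0(t,u)$ has dimension zero, so its domain is a single point.
Its output is $\step_t(u)$, and its trace is $\{\step_t(u)\}$.

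\paragraph{\bf The inductive step.}

Let $\ell \ge 1$, and put $t_j = t + jq^{\ell-1}$ for $j \in [0,q]$. For each
$c \in [0,K-1]$, let $c_1,\dots,c_q$ be the digits of $c$ in base $B$, with the
most significant first. We view these digits as vertices, and we set $c_0 = u$.
Let $i = i(c)$ be the least index in $[1,q-1]$ such that $c_i$ is not live at
time $t_i$, or let $i = q$ if there is no such index. Define
\begin{equation}
\label{eq:test}
(F_c,h_c) = \Gamma_{\ell-1}(t_{i-1},c_{i-1}), \qquad
p_c(z) = \begin{cases} 1 & \text{if $c_i \le h_c(z)$,} \\
-1 & \text{otherwise.} \end{cases}
\end{equation}
The function $p_c$ is monotone because $h_c$ is. We complete the family with
$F_{-1} = F_K \equiv 0$, $p_{-1} \equiv 1$, and $p_K \equiv -1$.

Let $\Sigma$ be the search gadget of the family $(F_c,p_c)$, and let
$\Gamma_\ell(t,u)$ be the last-digit gadget of $\Sigma$ in base $B$. By
Lemmas~\ref{lem:search} and~\ref{lem:digit}, this is a gadget of dimension
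$4d_{\ell-1}+4 = d_\ell$ and radius $(K+1)w_{\ell-1} = w_\ell$. This holds for
every $t$ and $u$, whether or not $\mathcal{I}$ has violations.

The trace of $\Sigma$ at a point contains, for each of the indices
$e \in \{a,b\}$ that lies in $[0,K-1]$, the digits $e_1,\dots,e_q$ and the trace
of $(F_e,h_e)$ at $z_e$. The trace of $\Gamma_\ell(t,u)$ at $(z,z')$ is the
union of the traces of $\Sigma$ at $z$ and at $-z'$.

\paragraph{\bf Correctness.}

The next lemma says that a gadget makes its jump correctly for as long as it
meets no solution.

\begin{lemma}
\label{lem:jump}
Let $U$ be a clean set, and let $u \in U$ be live at time $t$. If a fixed point
of $\Gamma_\ell(t,u)$ has its trace contained in $U$, then its output lies in
$U$ and is live at time $t+q^\ell$.
\end{lemma}
\begin{proof}
We use induction on $\ell$. The case $\ell = 0$ is Lemma~\ref{lem:live}(c), so
let $\ell \ge 1$. For $j \in [1,q]$, let $c^*_j$ be the vertex of $U$ that is
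live at time $t_j$, or $0$ if there is none. This is well defined by
Lemma~\ref{lem:live}(a). Let $c^* \in [0,K-1]$ be the number with digits
$c^*_1,\dots,c^*_q$.

Consider any fixed point of $\Sigma$ whose trace is contained in $U$, and let
$c$ be its output. By Lemma~\ref{lem:search}, its two indices are $c$ and $c+1$.
We claim that each $e \in \{c,c+1\}$ satisfies
\begin{equation}
\label{eq:sign}
p_e(z_e) = 1 \quad\Longleftrightarrow\quad e \le c^*.
\end{equation}
This is clear for $e \in \{-1,K\}$. Otherwise, let $i = i(e)$. The vertices
$e_0,\dots,e_{i-1}$ lie in $U$ and are live at times $t_0,\dots,t_{i-1}$. In
particular, $e_j = c^*_j$ for $1 \le j < i$. The point $z_e$ is a fixed point of
$\Gamma_{\ell-1}(t_{i-1},e_{i-1})$ whose trace is contained in $U$. By
induction, its output $h_e(z_e)$ lies in $U$ and is live at time $t_i$, and so
it equals $c^*_i$. If $i < q$, then $e_i$ is not live at time $t_i$, and so
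$e_i \ne c^*_i$. Thus either $i$ is the first position at which $e$ and $c^*$
differ, or $i = q$ and they agree in all earlier positions. In both cases
$e_i \le c^*_i$ holds exactly when $e \le c^*$. By~\eqref{eq:test}, this
proves~\eqref{eq:sign}.

Lemma~\ref{lem:search} and~\eqref{eq:sign} give $c \le c^* < c+1$, so $c = c^*$.
Now apply the previous paragraph to $e = c^*$. No digit differs, so $i = q$, and
therefore $c^*_q$ lies in $U$ and is live at time $t_q = t+q^\ell$.

Finally, let $(z,z')$ be the given fixed point of $\Gamma_\ell(t,u)$. Both $z$
and $-z'$ are fixed points of $\Sigma$ with traces contained in $U$, so both
have output $c^*$. By Lemma~\ref{lem:digit}, the output of $(z,z')$ is
$c^* \bmod B = c^*_q$.
\end{proof}

\paragraph{\bf Proof of the main theorem.}

Let $L = \lceil n/\log q\rceil$. Then $q^L \ge 2^n$ and $L \le n$. Since
$q \le 2^n$, we also have $L \le 2n/\log q$. Let $(F,h) = \Gamma_L(0,0^m)$, and
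define
\[
f(x) = F(x - w_L\one) + w_L\one \qquad\text{for } x \in [0,2w_L]^{d_L}.
\]
This is a monotone map from the grid to itself. The number of dimensions is
$d_L < 4^{L+1} = 2^{O(n/\log(r+1))}$, and each has width
$2(2^{qm}+1)^L = 2^{O(rnm/\log(r+1))}$.

Let $x$ be a fixed point of $f$, so that $z = x - w_L\one$ is a fixed point of
$F$. Let $U$ consist of $0^m$ and the trace of $\Gamma_L(0,0^m)$ at $z$. If $U$
were clean, then Lemmas~\ref{lem:live}(b) and~\ref{lem:jump} would give a vertex
that is live at time $q^L \ge 2^n$, which is impossible. So testing every vertex
of $U$, and every ordered pair of vertices of $U$, finds a solution
of~$\mathcal{I}$.

It remains to bound the running time. We compute the image, the output and the
trace of a point together, by following the recursive definition. A call at
level $\ell \ge 1$ makes at most four calls at level $\ell-1$, one for each of
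the two indices in each of the two copies of $\Sigma$. Apart from these calls
and the merging of their traces, it performs $O(q)$ evaluations of $S$ and $V$
and $O(4^\ell+q)$ arithmetic operations. All times are at most $q^L$, and all
outputs have absolute value at most $2K$. Each level shifts a coordinate by at
most $w_L$, so all coordinates have absolute value at most $(L+1)w_L$. Hence
every number has $\poly(N,r)$ bits. There are at most $4^{L-\ell}$ calls at
level $\ell$, each with a trace of size $O(q4^\ell)$, and so the whole
evaluation takes time $4^L \cdot \poly(N,r)$.

The standard simulation of algorithms by circuits now produces a circuit for
$f$ in time polynomial in this bound. Computing $U$ and testing its pairs also
takes time polynomial in this bound. Both are
$\poly(N,r) \cdot 2^{O(n/\log(r+1))}$, which completes the proof of
Theorem~\ref{thm:main}. \qed

\end{document}
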